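\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CC}{\mathbb{C}}

\begin{document}
\title[Determining elements: short proofs]{Determining elements through spectral properties: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bre\v sar and \v Spenko showed that if elements $a,b$ of a prime $C^*$-algebra satisfy $r(ax)\le r(bx)$ for every $x$, then $a=\lambda b$ with $|\lambda|\le 1$. We give a short proof that needs only Liouville's theorem and positive parts of self-adjoint elements. The method also applies to arbitrary $C^*$-algebras and to primitive Banach algebras. Their other main result, that $\sigma(ax)=\sigma(bx)$ for every $x$ forces $a=b$, is obtained by composing two reflections.
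\end{abstract}

\maketitle

\section{Introduction}

All algebras in this note are complex and unital, as they are in \cite{BS}. The symbols $\sigma(x)$ and $r(x)$ stand for the spectrum and the spectral radius, and the identity $r(xy)=r(yx)$ is used without comment. An algebra $A$ is {\em prime} if $uAv=\{0\}$ implies $u=0$ or $v=0$. A Banach algebra $A$ is {\em semisimple} exactly when $r(cy)=0$ for all $y\in A$ implies $c=0$. The choice $y=c^*$ shows that $C^*$-algebras have this property.

Bre\v sar and \v Spenko \cite{BS} raised two questions about elements $a,b$ of a semisimple Banach algebra $A$, and proved one main theorem on each. Our purpose is to give simpler proofs of both theorems.

\begin{problem}
Must $a$ and $b$ coincide if
\begin{equation}\label{es}
\sigma(ax)=\sigma(bx)\quad\mbox{for all $x\in A$?}
\end{equation}
\end{problem}

For $C^*$-algebras a positive answer is given in \cite[Theorem 2.6]{BS}, by way of Kadison's transitivity theorem and a reduction to the commutative case. Braatvedt and Brits \cite[Theorem 2.6]{BB} settled the general case, even with $x$ restricted by $r(x-1)<1$. Their argument, as presented by Schulz \cite[Theorem 2.3]{Sch}, bounds $r(n(b-a)+q)$ for quasinilpotent $q$ by induction on $n$. It then applies Vesentini's theorem, Liouville's theorem for subharmonic functions, and Zem\'anek's characterization of the radical. Section \ref{S2} is a streamlined version of this argument. The idea of iterating is theirs, but under \eqref{es} none of these three theorems is needed.

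\begin{problem}
How are $a$ and $b$ related if
\begin{equation}\label{er}
r(ax)\le r(bx)\quad\mbox{for all $x\in A$?}
\end{equation}
\end{problem}

Our principal concern is \cite[Theorem 3.7]{BS}, by which $a\in\CC b$ when $A$ is a prime $C^*$-algebra. The original proof rests on a theorem about bilinear maps that vanish on zero products \cite{ABEV}, on Martindale's theorem \cite{Mart}, and on the triviality of the extended centroid of a prime $C^*$-algebra \cite[Proposition 2.2.10]{AM}. It leads to a functional identity, one case of which requires a representation whose range contains the compact operators. Later, Alaminos, Bre\v sar, Extremera, \v Spenko and Villena \cite[Theorem 3.6]{ABESV} characterized \eqref{er} in any $C^*$-algebra in terms of the center of the second dual. Schulz and Brits \cite[Theorem 3.9]{SB} obtained $a\in\CC b$ in prime semisimple Banach algebras with nonzero socle.

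The proof in Section \ref{S3} uses none of these results, and no representations. We observe that the entire function
$$\zeta\mapsto e^{-\zeta bx}\,a\,e^{\zeta xb}$$
is bounded by $\|b\|$, so its derivative $axb-bxa$ at the origin vanishes. One chain of norm inequalities and polarization then give $a\in\CC b$.

Applying Liouville's theorem to products of exponentials is a classical device of Rosenblum \cite{Ros} and Le Page \cite{LP}. The work closest to ours is that of Tour\'e, Schulz and Brits \cite[Section 2]{TSB}. Under the stronger hypothesis $\sigma(ax)\subseteq\sigma(bx)\cup\{0\}$, they derive $axb=bxa$ by applying subharmonic methods to $e^{-\zeta c}ae^{\zeta c}$, where $c$ commutes with $b$. They then turn to the extended centroid. Here two different exponents give the identity in one step from \eqref{er} alone, and Lemma \ref{L2} takes the place of the extended centroid. The use of spectral cut-offs in that lemma follows the usual proof of Mathieu's formula $\sup_{\|x\|\le1}\|uxv\|=\|u\|\|v\|$ for prime $C^*$-algebras \cite{Mat}; the formula itself is not used.

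Section \ref{S4} is not needed for the two main theorems. There the same method recovers \cite[Theorem 3.6]{ABESV}, and shows that \eqref{er} implies $axb=bxa$ in every semisimple Banach algebra and $a\in\CC b$ in every primitive one. To our knowledge the last two statements are new.

\section{The condition $\sigma(ax)=\sigma(bx)$}\label{S2}

\begin{theorem}[\cite{BB,BS}]\label{Ts}
Let $A$ be a $C^*$-algebra or, more generally, a semisimple Banach algebra. If $a,b\in A$ satisfy \eqref{es}, then $a=b$.
\end{theorem}

\begin{proof}
Let $G$ be the group of invertible elements of $A$. For $u\in G$, the element $a-u=(au^{-1}-1)u$ lies in $G$ if and only if $1\notin\sigma(au^{-1})$, and likewise for $b$. Hence
$$
S:=\{u\in G: a-u\in G\}=\{u\in G: b-u\in G\}.
$$
By the first description $S$ is invariant under the reflection $u\mapsto a-u$, and by the second under $u\mapsto b-u$. It is therefore invariant under their composition $u\mapsto u-(a-b)$.

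Every scalar $\lambda$ with $|\lambda|>r(a)$ lies in $S$, so $\lambda-n(a-b)\in G$ for all $n\ge1$. Thus $n\,r(a-b)\le r(a)$ for all $n$, that is, $r(a-b)=0$. For each $y\in A$ the pair $ay,by$ also satisfies \eqref{es}. Consequently $r((a-b)y)=0$ for all $y\in A$, and $a=b$.
\end{proof}

\section{The condition $r(ax)\le r(bx)$}\label{S3}

\subsection{Tools}
The first lemma turns the spectral condition into an algebraic one.

\begin{lemma}\label{L1}
If elements $a,b$ of a $C^*$-algebra $A$ satisfy \eqref{er}, then $\|a\|\le\|b\|$ and $axb=bxa$ for all $x\in A$.
\end{lemma}

\begin{proof}
Fix $x\in A$ and put $F(\zeta)=e^{-\zeta bx}ae^{\zeta xb}$ for $\zeta\in\CC$. Since $b(xb)^n=(bx)^nb$, we have $be^{\zeta xb}=e^{\zeta bx}b$. So, for every $y\in A$,
\begin{equation}\label{key}
r\bigl(F(\zeta)y\bigr)=r\bigl(ae^{\zeta xb}ye^{-\zeta bx}\bigr)\le r\bigl(be^{\zeta xb}ye^{-\zeta bx}\bigr)=r(by).
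\end{equation}
Taking $y=F(\zeta)^*$ gives $\|F(\zeta)\|^2\le\|b\|\,\|F(\zeta)\|$. Thus the entire function $F$ is bounded by $\|b\|$, and in particular $\|a\|=\|F(0)\|\le\|b\|$. By Liouville's theorem $F$ is constant, so $0=F'(0)=axb-bxa$.
\end{proof}

For a self-adjoint element $h$ we write $h_+=\max(h,0)$ for its positive part. Note that $h_+hh_+=h_+^3\ge0$, and that $h_+=0$ if and only if $h\le0$.

\begin{lemma}\label{L2}
Let $b,c$ be elements of norm one in a prime $C^*$-algebra $A$. If $cxb=bxc$ for all $x\in A$, then $c^*c=b^*b$.
\end{lemma}

\begin{proof}
Let $0<s<t<1$, and put $f=(sb^*b-c^*c)_+$ and $g=(cc^*-t)_+$. Then $g\ne0$ because $\|cc^*\|=1$, and
\begin{equation}\label{cut}
s\,fb^*bf-fc^*cf=f^3\ge0,\qquad gcc^*g-tg^2=g^3\ge0.
\end{equation}
Hence $\|cfy\|^2\le s\|bfy\|^2$ and $t\|yg\|^2\le\|ygc\|^2$ for all $y\in A$. For every $x\in A$ it follows that
$$
t\|bfxg\|^2\le\|bfxgc\|^2=\|cfxgb\|^2\le\|cfxg\|^2\le s\|bfxg\|^2.
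$$
As $s<t$, we get $bfAg=\{0\}$, and so $bf=0$ by primeness. Now \eqref{cut} gives $0\le f^3=-fc^*cf\le0$. Thus $f=0$, which means that $sb^*b\le c^*c$. Since $s<1$ was arbitrary, $b^*b\le c^*c$. The reverse inequality holds by symmetry.
\end{proof}

\subsection{The prime $C^*$-algebra case}

\begin{theorem}[\cite{BS}]\label{Tr}
If elements $a,b$ of a prime $C^*$-algebra $A$ satisfy \eqref{er}, then $a=\lambda b$ for some $\lambda\in\CC$ with $|\lambda|\le1$.
\end{theorem}

\begin{proof}
By Lemma \ref{L1} we have $\|a\|\le\|b\|$, so we may assume that $b\ne0$ and need only show that $a\in\CC b$. By the same lemma, every $c\in a+\CC b$ satisfies $cxb=bxc$ for all $x\in A$. Therefore $c^*c\in\CC b^*b$: this is trivial for $c=0$, and otherwise we apply Lemma \ref{L2} to $b/\|b\|$ and $c/\|c\|$. Polarization now gives
$$
b^*a=\frac14\sum_{k=0}^3 i^k(a+i^kb)^*(a+i^kb)=\lambda b^*b
$$
for some $\lambda\in\CC$. The element $c=a-\lambda b$ thus satisfies $b^*c=0$, whence $b^*bxc=b^*cxb=0$ for all $x\in A$. Since $A$ is prime and $b^*b\ne0$, we conclude that $c=0$.
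\end{proof}

\section{The condition $r(ax)\le r(bx)$ in other algebras}\label{S4}

\subsection{The general $C^*$-algebra case}
We use two standard facts about a von Neumann algebra $M$, whose center is denoted by $Z(M)$. First, if $a^*a\le b^*b$ in $M$ and $p$ is the range projection of $b$, then $a=vb$ for a contraction $v=vp\in M$. Second, $z\mapsto zp$ maps the closed unit ball of $Z(M)$ onto that of $Z(pMp)$.

\begin{corollary}[\cite{ABESV}]
Elements $a,b$ of a $C^*$-algebra $A$ satisfy \eqref{er} if and only if $a=zb$ for a central contraction $z$ in the second dual $M$ of $A$.
\end{corollary}

\begin{proof}
If $a=zb$, then $\|(ax)^n\|\le\|(bx)^n\|$ for all $n$, and \eqref{er} follows.

Conversely, assume \eqref{er}. Let $\varepsilon>0$ and $y=(b^*b+\varepsilon)^{-1/2}$. Lemma \ref{L1}, applied to the pair $ay,by$, gives $\|ay\|\le\|by\|\le1$, so $a^*a\le b^*b+\varepsilon$. Hence $a^*a\le b^*b$, and we can write $a=vb$ as above.

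The identity $axb=bxa$ now says that $(vw-wv)b=0$ for all $w\in bA$. Since $bA$ is weak$^*$ dense in $pM$, the same holds for all $w\in pM$, and so $vwp=wvp=wv$ for such $w$. Taking $w=p$ shows that $v\in pMp$, and then taking $w\in pMp$ shows that $v\in Z(pMp)$. Thus $v=zp$ for a contraction $z\in Z(M)$, and $a=zb$.
\end{proof}

\subsection{The semisimple case}
Inequality \eqref{key} holds in every Banach algebra. We combine it with the following facts \cite[Section 4.2]{Aup}. The continuous irreducible representations of a semisimple Banach algebra $A$ on Banach spaces separate the points of $A$, and $A$ is primitive if and only if one of them is faithful. By Jacobson's density theorem, in any such representation finitely many linearly independent vectors can be sent to arbitrarily prescribed vectors by an element of $A$. Using density to produce forbidden eigenvalues is a familiar technique; see, for example, \cite[Theorem 2.2]{BS}.

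\begin{theorem}
If elements $a,b$ of a semisimple Banach algebra $A$ satisfy \eqref{er}, then $axb=bxa$ for all $x\in A$. If $A$ is primitive, then $a=\lambda b$ for some $\lambda\in\CC$ with $|\lambda|\le1$.
\end{theorem}

\begin{proof}
Let $\pi$ be a continuous irreducible representation of $A$ on $X$ with $\pi(b)\ne0$, and write $x\xi$ for $\pi(x)\xi$. For any $x,y\in A$, with $F$ defined as in Lemma \ref{L1}, inequality \eqref{key} shows that the eigenvalues of $\pi(yF(\zeta))$ are bounded independently of $\zeta$.

\smallskip
{\bf Claim 1:} {\em If $b\eta\ne0$, then $a\eta\in\CC b\eta$.}
\smallskip

Otherwise $a\eta$ and $b\eta$ are linearly independent, and there are $x,y\in A$ with
$$xa\eta=\eta,\quad xb\eta=0,\quad ya\eta=0,\quad yb\eta=\eta.$$
Then $e^{\zeta xb}\eta=\eta$ and $e^{-\zeta bx}a\eta=a\eta-\zeta b\eta$. Hence $yF(\zeta)\eta=-\zeta\eta$ for all $\zeta$, which is impossible.

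\smallskip
{\bf Claim 2:} {\em If $b\xi=0$, then $a\xi=0$.}
\smallskip

Choose $\eta$ with $b\eta\ne0$. Claim 1, applied to $\eta$ and $\eta+\xi$, gives scalars $\alpha,\beta$ with $a\eta=\alpha b\eta$ and $a\xi=\beta b\eta$. Take $x,y\in A$ with $xb\eta=\xi$ and $yb\eta=\eta$. Since $b\xi=0$, we have $e^{\zeta xb}\eta=\eta+\zeta\xi$ and $e^{-\zeta bx}b\eta=b\eta$. Hence $yF(\zeta)\eta=(\alpha+\zeta\beta)\eta$ for all $\zeta$, which forces $\beta=0$.

\smallskip
By the two claims, $b\eta\mapsto a\eta$ is a well-defined linear operator on $bX$ for which every nonzero vector is an eigenvector. Such an operator is scalar, so $\pi(a)\in\CC\pi(b)$. In particular $\pi(axb-bxa)=0$ for all $x\in A$. This equality is trivial when $\pi(b)=0$, so the first assertion follows from semisimplicity.

Now let $A$ be primitive. If $b=0$, then $a=0$ by \eqref{er} and semisimplicity. If $b\ne0$, a faithful $\pi$ gives $a=\lambda b$, and choosing $x$ with $r(bx)>0$ in \eqref{er} gives $|\lambda|\le1$.
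\end{proof}

\begin{thebibliography}{99}

\bibitem{ABESV} J. Alaminos, M. Bre\v sar, J. Extremera, \v S. \v Spenko, A. R. Villena, Determining elements in $C^*$-algebras through spectral properties, {\em J. Math. Anal. Appl.} {\bf 405} (2013), 214--219.

\bibitem{ABEV} J. Alaminos, M. Bre\v sar, J. Extremera, A. R. Villena, Maps preserving zero products, {\em Studia Math.} {\bf 193} (2009), 131--159.

\bibitem{AM} P. Ara, M. Mathieu, {\em Local Multipliers of $C^*$-Algebras}, Springer, 2003.

\bibitem{Aup} B. Aupetit, {\em A Primer on Spectral Theory}, Springer, 1991.

\bibitem{BB} G. Braatvedt, R. Brits, Uniqueness and spectral variation in Banach algebras, {\em Quaest. Math.} {\bf 36} (2013), 155--165.

\bibitem{BS} M. Bre\v sar, \v S. \v Spenko, Determining elements in Banach algebras through spectral properties, {\em J. Math. Anal. Appl.} {\bf 393} (2012), 144--150; arXiv:1204.4925.

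\bibitem{LP} C. Le Page, Sur quelques conditions entra\^inant la commutativit\'e dans les alg\`ebres de Banach, {\em C. R. Acad. Sci. Paris S\'er. A} {\bf 265} (1967), 235--237.

\bibitem{Mart} W. S. Martindale III, Prime rings satisfying a generalized polynomial identity, {\em J. Algebra} {\bf 12} (1969), 576--584.

\bibitem{Mat} M. Mathieu, Elementary operators on prime $C^*$-algebras, I, {\em Math. Ann.} {\bf 284} (1989), 223--244.

\bibitem{Ros} M. Rosenblum, On a theorem of Fuglede and Putnam, {\em J. London Math. Soc.} {\bf 33} (1958), 376--377.

\bibitem{Sch} F. Schulz, Banach algebra mappings preserving the invertibility of linear pencils, arXiv:2402.03950.

\bibitem{SB} F. Schulz, R. Brits, Uniqueness under spectral variation in the socle of a Banach algebra, {\em J. Math. Anal. Appl.} {\bf 444} (2016), 1626--1639.

\bibitem{TSB} C. Tour\'e, F. Schulz, R. Brits, Truncation and spectral variation in Banach algebras, {\em J. Math. Anal. Appl.} {\bf 445} (2017), 23--31.

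\end{thebibliography}
\end{document}
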